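\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\mathtt{o}}
\newcommand{\cl}{\mathtt{c}}
\newcommand{\hy}{\hat y}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\lne}{lne}
\DeclareMathOperator{\rne}{rne}

\title{From $n!$ matchings to Catalan many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the matchings on $2n$ points in which no two nested arcs have
openers at distance at most $m$. For $m=1$ there are $n!$ of them, by a
theorem of Claesson and Linusson, and for $m=2$ Levande showed that they
are counted by the Fishburn numbers. For every $m$ we give a bijection
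to certain forests, and from it a generating function. We then find the
growth of these numbers over the whole range of $m$. For fixed $m$ the
result is an asymptotic formula extending that of Zagier. The count is
asymptotic to the Catalan number precisely when $m-n\log_5(25/16)$ tends
to $+\infty$.

We also determine the joint distribution, over all matchings, of
right-nestings and of nestings between successive openers at each
distance.
\end{abstract}

\maketitle

\section{Introduction}

Join the points $1,\dots,2n$ of a line in pairs. The result is a
\emph{matching}, and each pair $(i,j)$ with $i<j$ is an \emph{arc} with
\emph{opener} $i$ and \emph{closer} $j$. Here is the matching
$\{(1,3),(2,6),(4,7),(5,10),(8,9)\}$:
\begin{center}
\begin{tikzpicture}[line width=.5pt, scale=0.45, font=\small]
\foreach \x in {1,...,10}{\filldraw (\x,0) circle (1.9pt); \node at (\x,-0.7) {\x};}
\draw[very thin] (0.5,0) -- (10.5,0);
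\foreach \x/\r in {3/1,6/2,7/1.5,10/2.5,9/0.5} \draw (\x,0) arc (0:180:\r);
\end{tikzpicture}
\end{center}
Two arcs $(i,\ell)$ and $(j,k)$ \emph{nest} if $i<j<k<\ell$. They form
an \emph{$m$-left-nesting} if in addition $j-i\le m$, and a
\emph{right-nesting} if $\ell=k+1$. A $1$-left-nesting is simply called a
\emph{left-nesting}. The matching above has a $3$-left-nesting but no
$2$-left-nesting. Let $N_m(n)$ be the number of matchings on $2n$ points
with no $m$-left-nestings.

Claesson and Linusson~\cite{CL} proved that $N_1(n)=n!$, by a bijection
with inversion tables. They conjectured that $N_2(n)$ is the $n$th
Fishburn number, and this was proved by Levande~\cite{Lev}. The Fishburn
numbers also count the matchings of Stoimenow~\cite{Sto}, which have
neither left- nor right-nestings. Zagier~\cite{Zag} showed that their
generating function is $\sum_{k\ge0}\prod_{i=1}^k(1-(1-t)^i)$, and that
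they are asymptotic to
\begin{equation}\label{eq:zagier}
12\sqrt3\,\pi^{-5/2}e^{\pi^2/12}\;n!\,\sqrt n\,(6/\pi^2)^n .
\end{equation}
Later work has refined the case of adjacent endpoints. Eriksen and
Sj\"ostrand~\cite{ES} found the distribution of right-nestings over
matchings with no left-nestings, and Ma, Kitaev, Yeh and Yeh~\cite{MKYY}
recently studied five neighbor statistics jointly. We know of no earlier
enumeration for any fixed $m\ge3$. At the far end, when $m>n$, all
nestings are excluded and $N_m(n)$ is the Catalan number $C_n$.

What happens in between? Put $P(x)=1+x+\dots+x^{m-1}$, and define power
series in $t$ by
\begin{equation}\label{eq:y}
y_0=0,\qquad y_i=y_{i-1}+tP(y_i).
\end{equation}
We show bijectively (Theorem~\ref{thm:bij}) that, for every $m$,
\begin{equation}\label{eq:gf}
\sum_{n\ge0}N_m(n)t^n=\sum_{k\ge0}P(y_{k+1})\,(y_1y_2\cdots y_k)^m .
\end{equation}
For $m=1$ the bijection is that of Claesson and Linusson.

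No cancellation occurs in \eqref{eq:gf}, and this makes it suitable for
asymptotics. Let
\[
\rho_m=m\sum_{j\ge0}\Bigl(\frac1{(mj+1)^2}-\frac1{(mj+2)^2}\Bigr),
\]
so that $\rho_1=1$, $\rho_2=\pi^2/6$ and $\rho_3=2.3439\ldots$. We prove
(Theorem~\ref{thm:small}) that whenever $m=o(n)$,
\begin{equation}\label{eq:main}
N_m(n)=\frac{n!}{\rho_m^{\,n+1}}
\left(\bigl(2\pi e^{\pi^2/6}+o(1)\bigr)\frac n{\rho_m}\right)^{(m-1)/2}.
\end{equation}
For fixed $m$ this is an asymptotic equivalent, and for $m=2$ it is
\eqref{eq:zagier}. We also give an asymptotic equivalent when $m$ is
proportional to $n$ (Theorem~\ref{thm:linear}). Together the two theorems
determine $N_m(n)^{1/n}$ up to a factor $1+o(1)$, however $m$ depends on
$n$. The Catalan regime begins at $m=0.277\ldots n$, in a window of
bounded width (Corollary~\ref{cor:threshold}).

Finally, Theorem~\ref{thm:joint} extends \eqref{eq:gf} to a joint
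distribution over all matchings. Zagier's series and Levande's
distribution of left-nestings are special cases.

The series \eqref{eq:y} count the monotonically labeled trees of
Prodinger and Urbanek~\cite{PU}, who studied them for a fixed number of
labels; see also Blieberger~\cite{Bli}. The idea of deriving
\eqref{eq:zagier} by a saddle-point analysis of a series with positive
terms is due to Hwang and Jin~\cite{HJ}.

\section{Matchings with no $m$-left-nestings}

\begin{definition}
An \emph{$m$-tree} is a rooted plane tree, labeled by positive integers,
in which every node has fewer than $m$ children and no child has a larger
label than its parent. An \emph{$m$-forest} is a sequence
$(G_1,\dots,G_{k+1})$, $k\ge0$, where $G_i$ is a list of $m$-trees with
labels at most $i$. The lists $G_1,\dots,G_k$ have length $m$, and
$G_{k+1}$ has length less than $m$.
\end{definition}

According to whether or not the root has label $i$, we see that $y_i$
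counts $m$-trees with labels at most $i$ by their number of nodes. Hence
the $m$-forests with $k+1$ lists have the generating function
\[
T_k=P(y_{k+1})\,\Pi_k^m,\qquad\text{where }\Pi_k=y_1\cdots y_k .
\]

\begin{theorem}\label{thm:bij}
For every $m\ge1$ there is a bijection between matchings on $2n$ points
with no $m$-left-nestings and $m$-forests with $n$ nodes. In particular,
\eqref{eq:gf} holds.
\end{theorem}

Read a matching as a word in the letters $\op$ (opener) and $\cl$
(closer). This word has a unique factorization
\[
W_1\,\cl^m\,W_2\,\cl^m\cdots W_k\,\cl^m\,W_{k+1}\,\cl^d,\qquad 0\le d<m,
\]
in which each $W_i$ is a possibly empty product of factors $\cl^e\op$
with $0\le e<m$. An arc has \emph{level} $i$ if its opener lies in $W_i$.
We call two openers \emph{successive} if there is no opener between them.

\begin{lemma}\label{lem:level}
A matching has no $m$-left-nestings if and only if no two arcs of the
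same level nest.
\end{lemma}

\begin{proof}
Two openers at distance at most $m$ have fewer than $m$ closers between
them, and so have the same level. This gives one direction. Conversely,
successive openers in $W_i$ are at distance at most $m$. If there are no
$m$-left-nestings, then the closers of their arcs come in the same order
as the openers. By transitivity this holds for all arcs of level $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
The nodes of the forest are the arcs, labeled by level. If an arc opens
at the end of a factor $\cl^e\op$, its children are the $e$ arcs closing
in that factor, in order. The roots of $G_i$ are the arcs closing in the
factor $\cl^m$ or $\cl^d$ that follows $W_i$, in order. A child opens to
the left of its parent, and a root of $G_i$ has level at most $i$. So we
obtain an $m$-forest.

Given an $m$-forest, we write a matching from right to left. Say that a
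node is \emph{waiting} if its closer has been written but its opener has
not. For $i=k+1,k,\dots,1$ do the following.
\begin{enumerate}
\item Prepend the closers of the roots of $G_i$.
\item As long as some waiting node has label $i$, take the one whose
closer is rightmost. Prepend its opener, and then the closers of its
children.
\end{enumerate}
After round $i$ all waiting nodes have labels less than $i$. Thus none is
waiting at the end, and every node has become an arc. Step (2) of round
$i$ writes the factor $W_i$, so levels equal labels. New closers are
always placed on the left, so the closers of level $i$ receive their
openers from right to left, and no two arcs of level $i$ nest. By
Lemma~\ref{lem:level} the matching has no $m$-left-nestings, and its
forest is the given one.

Conversely, start from a matching with no $m$-left-nestings and read it
from right to left. By Lemma~\ref{lem:level}, each opener in $W_i$
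belongs to the rightmost waiting closer of level $i$. Moreover, $W_i$ is
exhausted exactly when no such closer remains. So the procedure recovers
the matching from its forest.
\end{proof}

For example, take $m=2$ and the matching drawn in the introduction. Its
word factors as $(\op\cdot\op\cdot\cl\op\cdot\op)\,\cl^2\,(\op)\,\cl^2$.
The roots of $G_1$ are $(2,6)$ and $(4,7)$, and the latter has the child
$(1,3)$. The roots of $G_2$ are $(8,9)$ and $(5,10)$, and $G_3$ is empty.
The arc $(8,9)$ has label $2$, and the others have label $1$.

If $m=1$, then $G_i$ is a single node with a label in $\{1,\dots,i\}$ for
$i\le k$. Subtracting one from each label gives an inversion table. If
$m=2$, then $y_i=(1-t)^{-i}-1$ and \eqref{eq:gf} becomes
\[
\sum_{k\ge0}(1-t)^{-k-1}\prod_{i=1}^k\bigl((1-t)^{-i}-1\bigr)^2 .
\]
Andrews and Jel\'inek~\cite{AJ} showed that this equals Zagier's series,
so we recover Levande's theorem. The first values of $N_m(n)$ are as
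follows.
\[
\begin{array}{c|rrrrrrrr}
n&1&2&3&4&5&6&7&8\\\hline
m=1&1&2&6&24&120&720&5040&40320\\
m=2&1&2&5&15&53&217&1014&5335\\
m=3&1&2&5&14&43&144&526&2099\\
m=4&1&2&5&14&42&133&442&1541\\
C_n&1&2&5&14&42&132&429&1430
\end{array}
\]

An \emph{inversion table} is a sequence $(e_1,\dots,e_n)$ of integers
with $0\le e_i<i$. It corresponds to the \emph{factorial poset}
of~\cite{CL} in which the predecessors of $i$ are $1,\dots,e_i$. The case
$m=2$ of the next statement is in~\cite{Lev}.

\begin{corollary}
The number $N_m(n)$ counts the inversion tables of length $n$, and hence
the factorial posets on $n$ elements, with no $i<j$ such that
$0<e_i-e_j<m$.
\end{corollary}

\begin{proof}
Take a matching with no left-nestings and order its arcs by closer. In
the bijection for $m=1$, the entry $e_i$ is the number of closers to the
left of the opener of the $i$th arc. Arcs $i<j$ nest exactly when
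$e_i>e_j$, and then $e_i-e_j$ closers lie between their openers. An
$m$-left-nesting therefore has $0<e_i-e_j<m$. Conversely, these
inequalities give two nested arcs of the same level, and
Lemma~\ref{lem:level} applies.
\end{proof}

\section{Trees with many labels}\label{sec:trees}

We now evaluate the $y_i$ at a small real $t>0$; a divergent series has
the value $\infty$. In this section $m\ge2$, and the estimates in
Lemmas~\ref{lem:time}--\ref{lem:moments} are uniform in $m$. Write
$\rho=\rho_m$ and
\[
S(y)=\int_0^y\frac{dx}{P(x)},\qquad
\Lambda(t)=\Bigl(\frac{2\pi}t\Bigr)^{m/2}
\exp\Bigl(\frac{(m-1)\pi^2}{12}-\frac\rho t\Bigr).
\]
Expanding $1/P=(1-x)/(1-x^m)$ and integrating by parts, we get
\begin{equation}\label{eq:rho}
\frac\rho m=-\int_0^1\frac{\log x}{P(x)}\,dx=\int_0^1\frac{S(x)}x\,dx .
\end{equation}
As $1-x\le1/P\le1$ on $[0,1]$, we have $3m/4\le\rho\le m$.

For $0<x\le1+1/m$ we have
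\begin{equation}\label{eq:P}
P'\le P^2\le12P',\qquad P''\le2P^3,\qquad xP|\log x|\le3 .
\end{equation}
Indeed, $P'\le P^2$ and $P''\le2P^3$ hold coefficientwise. The
coefficients of $P^2$ are $1,2,\dots,m,\dots,2,1$, and $x^j\le e^2$ for
$j\le2m$, so $P^2\le(1+3+e^2)P'$. The last bound follows from
$(x-1)P=x^m-1$.

We shall use the following \emph{comparison principle}, which is proved
by iterating \eqref{eq:y} from zero. If nonnegative numbers
$x_0,\dots,x_k$ satisfy $x_i\ge x_{i-1}+tP(x_i)$, then $y_i(t)\le x_i$.

Call the pair $(k,t)$ \emph{admissible} if
\[
y_k(t)\le1+1/m\quad\text{and}\quad tP(y_k(t))^2\le1/4 .
\]
Both conditions hold if $y_k(t)\le1-2\sqrt t$. For an admissible pair and
$i\le k$, put $P_i=P(y_i)$ and $\Delta_i=y_i-y_{i-1}=tP_i\le\sqrt t/2$.
Since $1-tP'(y_i)\ge3/4$, the implicit function theorem and the
comparison principle show that $y_k$ converges slightly beyond $t$. Since
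$|(1/P)'|\le1$, we have
\begin{equation}\label{eq:ratio}
P_i/P_{i-1}\le1+tP_i^2\le5/4 .
\end{equation}
Thus $y_i\le\frac94y_{i-1}$ for $i\ge2$, and for $r=1,2$,
\begin{equation}\label{eq:sums}
t\sum_{i\le k}P_i^{r+2}=\sum_{i\le k}\Delta_iP_i^{r+1}
=O\Bigl(\int_0^{y_k}P^{r+1}\Bigr)=O(y_kP_k^r).
\end{equation}
The last step uses $P\le2$ if $y_k\le1/2$, and $P^2\le12P'$ otherwise.

\begin{lemma}\label{lem:time}
\textup{(i)} If $(k,t)$ is admissible, then $kt\le S(y_k)\le kt+ty_kP_k$.

\textup{(ii)} If $0<b\le1+1/m$ and $tP(b)^2\le1/4$, then there is a $K$
with $b-tP(b)<y_K\le b$ and $Kt\ge S(b)-3tP(b)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ratio}, $t\le S(y_i)-S(y_{i-1})\le t+t\Delta_iP_i$, and
summing gives (i). If $y_{i-1}\le b-tP(b)$, then $y_i\le b$ by
comparison. So in (ii) we can take the first $K$ with $y_K>b-tP(b)$. The
bound on $Kt$ follows from (i) and $S'\le1$.
\end{proof}

\begin{lemma}\label{lem:product}
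If $(k,t)$ is admissible, $t\to0$ and $y_k=1+O(\sqrt t)$, then
\[
\log\Pi_k=\frac{\log\Lambda(t)}m+\frac1t\int_1^{y_k}\frac{\log x}{P(x)}\,dx+o(1).
\]
\end{lemma}

\begin{proof}
Let $h=(\log x)/P$ and
\[
V(y)=\frac1t\int_0^yh+\frac12\log\frac{2\pi y}t
-\frac12\int_0^y\frac{P'(x)}{P(x)}\log x\,dx ,
\]
so that $V'=h/t+Ph'/2$. By \eqref{eq:P} we have $h'=O(1/(xP))$,
$h''=O(1/x^2)$ and $(Ph')'=O(P/x^2)$. For $i\ge2$, integrate $V'$ over
$[y_{i-1},y_i]$ using Taylor expansions at $y_i$. The two terms in
$h'(y_i)$ cancel because $\Delta_i=tP_i$, and we obtain
\[
V(y_i)-V(y_{i-1})=\log y_i+O(t\Delta_iP_i^2/y_i^2).
\]
Let $j=\lfloor t^{-1/3}\rfloor$. For $i>j$, the errors with $y_i\le1/2$
sum to $O(t/y_j)=O(1/j)$. By \eqref{eq:sums} the others sum to
$O(tP_k)=O(\sqrt t)$.

For $i\le j$, comparison gives $y_i\le2it$, and so
$y_i=t(P_1+\dots+P_i)=it(1+O(it))$. Hence $j<k$, and
\begin{align*}
\log\Pi_j&=\log(j!\,t^j)+O(j^2t),\\
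V(y_j)&=j\log(jt)-j+\tfrac12\log(2\pi j)+O(j^2t|\log t|).
\end{align*}
By Stirling's formula these differ by $o(1)$. Therefore
$\log\Pi_k=V(y_k)+o(1)$.

Replacing $y_k$ by $1$ in the last two terms of $V(y_k)$ changes them by
$O(\sqrt t)$, again by \eqref{eq:P}. Finally, $mV(1)=\log\Lambda(t)$ by
\eqref{eq:rho} and
\[
-\int_0^1\frac{P'}P\log x\,dx
=\int_0^1\frac{\log(1-x^m)-\log(1-x)}x\,dx
=\frac{\pi^2}6\Bigl(1-\frac1m\Bigr).\qedhere
\]
\end{proof}

Let $f=\sum f_dt^d$ have nonnegative coefficients. The \emph{variable of
$f$ at $t$} is the random variable that equals $d$ with probability
$f_dt^d/f(t)$. Products of series correspond to sums of independent
variables. Let $Z_i$ be the variable of $y_i$. We have
$y_i=it+\binom{i+1}2t^2+\cdots$ and $it\le y_i\le itP_i$. So, for
admissible $(i,t)$ and $\eta>0$,
\begin{equation}\label{eq:Z}
\Pr(Z_i=1)\ge\frac{it}2,\qquad\Pr(Z_i=2)\ge\frac{(it)^2}3,\qquad
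\E e^{\eta Z_i}\le e^\eta P\bigl(y_i(te^\eta)\bigr).
\end{equation}

\begin{lemma}\label{lem:moments}
If $(i,t)$ is admissible, then $\E Z_i=P_iS(y_i)/y_i+O(tP_i^3)$ and
$\E Z_i^2=O(P_i^3)$.
\end{lemma}

\begin{proof}
Let $D=t\,d/dt$. Differentiating \eqref{eq:y} gives
\begin{align*}
(1-tP'(y_i))\,Dy_i&=Dy_{i-1}+tP_i,\\
(1-tP'(y_i))\,D^2y_i&=D^2y_{i-1}+tP_i+2tP'(y_i)Dy_i+tP''(y_i)(Dy_i)^2 .
\end{align*}
Put $r_i=P_{i-1}/\bigl(P_i(1-tP'(y_i))\bigr)$. By Taylor's theorem,
$0\le r_i-1=O(t^2P_i^4)$. By \eqref{eq:sums}, any product of some of
$r_1,\dots,r_i$ is then $1+O(tP_i^2)$. The first equation says that
\[
Dy_i/P_i=r_i\,Dy_{i-1}/P_{i-1}+t(1+O(tP_i^2)),
\]
so $Dy_i=itP_i(1+O(tP_i^2))=O(P_i)$. The second now says that
\[
D^2y_i/P_i=r_i\,D^2y_{i-1}/P_{i-1}+O(tP_i^4),
\]
so $D^2y_i=O(y_iP_i^3)$ by \eqref{eq:sums}. Divide by $y_i$, and note
that $it/y_i=S(y_i)/y_i+O(tP_i)$ by Lemma~\ref{lem:time}.
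\end{proof}

We also need a form of the classical local limit theorem; compare
\cite[Ch.~VII]{Pet}.

\begin{lemma}\label{lem:llt}
Fix $c,\eta,B>0$. Let $X$ be a sum of $\ell$ independent variables with
nonnegative integer values. Suppose that at least $c\ell$ of them take
each of the values $1$ and $2$ with probability at least $c$. Then
$\max_x\Pr(X=x)=O(\ell^{-1/2})$. If moreover every summand $\xi$ has
$\E e^{\eta\xi}\le B$, then $\sigma^2=\Var X$ is of order $\ell$ and, as
$\ell\to\infty$, uniformly in $X$ and the integer $x$,
\[
\Pr(X=x)=\frac1{\sqrt{2\pi}\,\sigma}\Bigl(e^{-(x-\E X)^2/2\sigma^2}+o(1)\Bigr).
\]
\end{lemma}

\begin{proof}
The first hypothesis bounds the characteristic function of $X$ in
absolute value by $e^{-c'\ell\theta^2}$ for $|\theta|\le\pi$, where
$c'>0$. Fourier inversion gives the first claim. The second hypothesis
bounds the third moments, so $(X-\E X)/\sigma$ is asymptotically normal
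by Lyapunov's theorem. Apply dominated convergence in the inversion
integral.
\end{proof}

\section{The range $m=o(n)$}

\begin{theorem}\label{thm:small}
If $m=m(n)$ satisfies $m/n\to0$, then \eqref{eq:main} holds. In
particular, for fixed $m$,
\[
N_m(n)\sim\bigl(2\pi e^{\pi^2/6}n\bigr)^{(m-1)/2}\,n!\,\rho_m^{-n-(m+1)/2}.
\]
\end{theorem}

The case $m=1$ is exact, so let $m\ge2$. Put $\nu=n+(m-1)/2$ and
\[
g(x)=\Lambda(1/x)\,x^{n-1/2},\qquad
A=\frac1{\sqrt{2\pi}}\int_0^\infty g
=\bigl(2\pi e^{\pi^2/6}\bigr)^{(m-1)/2}\,\frac{\Gamma(\nu+1)}{\rho^{\nu+1}} .
\]
Note that $g(x)$ is a constant multiple of $x^\nu e^{-\rho x}$, and that
$A^{1/n}\to\infty$. Since $\Gamma(\nu+1)=n!\,n^{(m-1)/2}e^{O(m^2/n)}$, we
must show that $N_m(n)=Ae^{o(m)}$. By passing to subsequences we may
assume that $m$ is fixed or that $m\to\infty$. In both cases we use
\[
[t^n]\,T_k=T_k(t)\,t^{-n}\Pr(Y_k=n),
\]
where $Y_k$ is the variable of $T_k$ at $t$. It is the sum of $m$ copies
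of each of $Z_1,\dots,Z_k$ and the variable of $P(y_{k+1})$, all
independent.

\begin{proof}[Proof for fixed $m$]
Here constants may depend on $m$. Let $s=S(1)$ and $\mu=\rho/s$, and take
$Y_k$ at $t_k=s/k$. Choose $\eta>0$ with $se^\eta<S(1+1/m)$. By
Lemma~\ref{lem:time}(ii), the pair $(k+1,t_ke^\eta)$ is admissible for
large $k$. So, by \eqref{eq:Z}, all of Lemma~\ref{lem:llt} applies to
$Y_k$.

Fix a real $u$ and let $t=t_ke^{u/\sqrt k}$. Lemma~\ref{lem:time}(i)
gives $y_k=1+msu/\sqrt k+O(1/k)$. Then $P(y_{k+1})\to m$, and
Lemma~\ref{lem:product} gives
\[
T_k(t)\sim m\Lambda(t)\,e^{m^2su^2/2}
\sim m\Lambda(t_k)\,e^{\mu u\sqrt k+vu^2/2},\qquad v=m^2s-\mu .
\]
Thus the moment generating function of $(Y_k-\mu k)/\sqrt k$ converges
to $e^{vu^2/2}$. Consequently $\E Y_k=\mu k+o(\sqrt k)$ and
$\Var Y_k=vk+o(k)$. By Lemma~\ref{lem:llt} we have $v>0$ and, as
$k\to\infty$, uniformly in $n$,
\[
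[t^n]\,T_k=\frac{m\,g(k/s)}{\sqrt{2\pi vs}}
\Bigl(e^{-(n-\mu k)^2/2vk}+o(1)\Bigr).
\]
Any bounded set of $k$ contributes $e^{O(n)}=o(A)$ to $N_m(n)$. By
Stirling's formula, $\sum_kg(k/s)\sim s\int g$, and when $k$ is drawn
with probability proportional to $g(k/s)$, the quantity
$(\mu k-n)/\sqrt n$ is asymptotically standard normal. The weighted
average of $e^{-(n-\mu k)^2/2vk}$ therefore tends to $(1+\mu/v)^{-1/2}$.
As $v+\mu=m^2s$, we conclude that
\[
N_m(n)\sim\frac{ms}{\sqrt{2\pi vs}}\sqrt{\frac v{m^2s}}\int g=A.\qedhere
\]
\end{proof}

From now on $m\to\infty$, so that powers of $m$ are $e^{o(m)}$. Suppose
that $t\to0$ and $1-3\sqrt t\le y_k\le1-2\sqrt t$. Then $P_k\to\infty$,
and the integral term in Lemma~\ref{lem:product} is $O(1/P_k)$. Also
$S(y)\ge y-y^2/2$. Lemmas~\ref{lem:product} and~\ref{lem:time} thus give
\begin{equation}\label{eq:large}
\Pi_k^m=\Lambda(t)\,e^{o(m)},\qquad kt\ge\tfrac12-o(1).
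\end{equation}

\begin{proof}[Proof of the upper bound for $m\to\infty$]
Let $t_k$ be the supremum of all $t$ with $y_{k+1}(t)\le1-2\sqrt t$. The
inequality holds at $t_k$ by monotone convergence. Since $y_{k+1}$ then
converges beyond $t_k$, it is an equality. Put $x_k=1/t_k$. By
Lemma~\ref{lem:time}(i),
\[
k+1\le x_k\quad\text{and}\quad k=x_kS(1-2/\sqrt{x_k})+O(m).
\]
The function $xS(1-2/\sqrt x)$ has bounded derivative for $x\ge4$. So
every interval of length one contains $O(m)$ of the $x_k$.

Let $\varepsilon>0$. If $m$ is large and $x_k$ exceeds a suitable
constant $x^*$, then \eqref{eq:large} gives
$T_k(t_k)\le m\Lambda(t_k)e^{\varepsilon m}$. In addition,
$\Pr(Y_k=n)=O(\sqrt{t_k})$ by \eqref{eq:Z} and the first part of
Lemma~\ref{lem:llt}. Hence $[t^n]\,T_k=O(me^{\varepsilon m}g(x_k))$. The
function $g$ is unimodal and $\max g\le\rho\int g$, so these terms sum to
$O(m^3e^{\varepsilon m}A)$. There are at most $x^*$ other terms, each at
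most $m(x^*)^n$, and their sum is $o(A)$.
\end{proof}

\begin{proof}[Proof of the lower bound for $m\to\infty$]
Let $t=\rho/n$, which is of order $m/n$. Consider the $k$ with
$1-3\sqrt t\le y_k\le1-2\sqrt t$. By Lemma~\ref{lem:time}(ii) their steps
$\Delta_k\le mt$ sum to at least $\sqrt t/2$, so there are at least
$1/(2m\sqrt t)$ of them. Let $X$ be the variable of $\Pi_k^m$ at $t$. We
claim that, uniformly in these $k$,
\begin{equation}\label{eq:claim}
\Pr(X=n)\ge e^{-o(m)}/\sqrt n .
\end{equation}
This suffices. Indeed, $[t^n]\,T_k\ge[t^n]\,\Pi_k^m$, so
\eqref{eq:large} and \eqref{eq:claim} give
$N_m(n)\ge\Lambda(t)t^{-n}e^{-o(m)}$. By Stirling's formula this is
$Ae^{-o(m)}$.

The function $S(x)/x$ is monotone and lies between $0$ and $1$. By
Lemma~\ref{lem:moments}, \eqref{eq:sums} and \eqref{eq:rho},
\begin{align*}
\E X&=\frac mt\sum_{i\le k}\Delta_i\frac{S(y_i)}{y_i}+O(mP_k)
=\frac\rho t+O\Bigl(\frac m{\sqrt t}\Bigr)=n+O(\sqrt{mn}),\\
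\Var X&=O\Bigl(m\sum_{i\le k}P_i^3\Bigr)=O(mP_k/t)=O(mn).
\end{align*}
Fix $\theta<1/2$ and $\eta>0$ with $\theta e^{2\eta}<1/2$, and let
$j=\lfloor\theta/t\rfloor<k$. Split $X=X'+X''$, where $X'$ collects the
copies of $Z_1,\dots,Z_j$. By Chebyshev's inequality there is an absolute
constant $C$ such that, with probability at least $1/2$, the integer
$x=n-X''$ satisfies
\begin{equation}\label{eq:x}
|x-\E X'|\le C\sqrt{mn}.
\end{equation}
It remains to bound $\Pr(X'=x)$ from below for such $x$.

Choose $b<1$ with $b-b^2/2>\theta e^{2\eta}$. By
Lemma~\ref{lem:time}(ii), $y_j(te^{2\eta})\le b$ for large $n$. For
$|\lambda|\le\eta$, let $X'_\lambda$ be the variable of $\Pi_j^m$ at
$t'=te^\lambda$. It has $mj$ summands, a number of order $n$. By
\eqref{eq:Z} and $P(b)\le1/(1-b)$, all of Lemma~\ref{lem:llt} applies to
it, uniformly in $m$ and $\lambda$. Put $K(\lambda)=\log\E e^{\lambda X'}$,
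so that $X'_\lambda$ has mean $K'(\lambda)$ and variance $K''(\lambda)$.

We show that this variance can be made a large multiple of $n$. Write
$Y(z)=1-\sqrt{1-2z}=\sum c_dz^d$, so that $Y'=1/(1-Y)$ and $c_d$ is of
order $2^dd^{-3/2}$. From $y_i=t\sum_{l\le i}P(y_l)$ and
$\sum_{l\le i}l^{d-1}\ge i^d/d$, induction on $d$ gives
$[t^d]\,y_i\ge c_di^d$ for $d\le m$. Now
\[
\Var Z_i\ge\Pr(Z_i=1)\sum_d(d-1)^2\Pr(Z_i=d),
\]
and $y_i(t')\le1$ for $i\le j$. Therefore
\[
K''(\lambda)\ge m\sum_{i\le j}\sum_{d\le m}(d-1)^2c_d(it')^{d+1}
\ge\frac m{t'}\sum_{d\le m}\frac{(d-1)^2c_d}{d+2}\,(jt')^{d+2}.
\]
The corresponding infinite series diverges at $jt'=1/2$, and $m/t\ge n$.
So, given any $L$, we can choose $\theta$ so close to $1/2$ that
$K''(\lambda)\ge Ln$ for all $|\lambda|\le\eta$ and all large $n$.

For $x$ as in \eqref{eq:x}, the equation $K'(\lambda)=x$ then has a
solution with $|\lambda|\le C\sqrt{m/n}/L$. By Jensen's inequality
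$K(\lambda)\ge\lambda\E X'$. Using Lemma~\ref{lem:llt} we get, for some
$c(L)>0$,
\[
\Pr(X'=x)=e^{K(\lambda)-\lambda x}\Pr(X'_\lambda=x)
\ge e^{-C^2m/L}\,c(L)/\sqrt n .
\]
Since $L$ is arbitrary and $m\to\infty$, this proves \eqref{eq:claim}.
\end{proof}

\section{The linear range and the Catalan threshold}

Define $a_0=1$ and $a_{j+1}=a_j+1/a_j$, and let
$q_k=\prod_{j=1}^k(1-a_j/a_{k+1})$. Thus
\[
a_1,a_2,a_3,a_4=2,\ \tfrac52,\ \tfrac{29}{10},\ \tfrac{941}{290}
\qquad\text{and}\qquad q_0,q_1,q_2=1,\ \tfrac15,\ \tfrac{36}{841}.
\]
These numbers come from the series $\hy_i$ obtained by using $1/(1-x)$ in
place of $P(x)$ in \eqref{eq:y}, that is, by dropping the bound on the
number of children. We first record their behavior, which goes back
to~\cite{PU}. Solving the quadratic equation gives
\[
\hy_{k+1}=\tfrac12\bigl(1+\hy_k-\sqrt{Q_k}\bigr),\qquad Q_k=(1-\hy_k)^2-4t .
\]
For $t>0$, the numbers $v_i=(1-\hy_i)/\sqrt t$ satisfy $v_0=t^{-1/2}$,
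$v_{i-1}=v_i+1/v_i$ and $v_i\ge1$. By induction, $\hy_{k+1}$ has radius
of convergence $\tau_k=a_{k+1}^{-2}$, and at $\tau_k$ we have
$v_i=a_{k+1-i}$. In particular, $\hat\Pi_k=\hy_1\cdots\hy_k$ converges
beyond $\tau_k$, and $\hat\Pi_k(\tau_k)=q_k$. Let $\mu_k$ be the mean of
the variable of $\hat\Pi_k$ at $\tau_k$; clearly $\mu_k\ge k$.

For $|t|\le\tau_k$ we have $|1-\hy_k(t)|^2\ge4\tau_k\ge4|t|$. From this,
and since $\hy_k$ has positive coefficients when $k\ge1$, the only zero
of $Q_k$ in the disc is the simple zero $\tau_k$. As
$1/(1-\hy_{k+1})=(\hy_{k+1}-\hy_k)/t$, singularity analysis
\cite[Ch.~VI]{FS} gives
\begin{equation}\label{eq:beta}
\beta_k(d):=\tau_k^d\,[t^d]\frac1{1-\hy_{k+1}}\sim b_kd^{-3/2},\qquad
b_k=\frac{\sqrt{-\tau_kQ_k'(\tau_k)}}{4\sqrt\pi\,\tau_k}.
\end{equation}
For instance, $b_0=1/\sqrt\pi$, $b_1=25/(4\sqrt{15\pi})$, $\mu_0=0$ and
$\mu_1=4/3$.

\begin{theorem}\label{thm:linear}
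Suppose that $m/n\to\alpha$, where $0<\alpha<\infty$. The numbers
$\gamma_k=a_{k+1}^2q_k^\alpha$ attain a maximum, every maximizing $k$ has
$\alpha k\le\alpha\mu_k<1$, and
\[
N_m(n)\sim n^{-3/2}\sum_k\frac{b_k}{(1-\alpha\mu_k)^{3/2}}\,a_{k+1}^{2n}\,q_k^m ,
\]
where the sum is over the maximizing $k$. In particular,
$N_m(n)^{1/n}\to\max_k\gamma_k$.
\end{theorem}

\begin{proof}
Suppose that $k\ge1$ and $\gamma_k\ge\gamma_{k-1}$. The function
$f(u)=\alpha\log\hat\Pi_k(e^u)-u$ is convex. Since $\hy_k(\tau_{k-1})<1$,
\[
f(\log\tau_{k-1})<\log\gamma_{k-1}\le\log\gamma_k=f(\log\tau_k).
\]
As $\tau_k<\tau_{k-1}$, it follows that
$\alpha\mu_k-1=f'(\log\tau_k)<0$. So $\gamma_k<\gamma_{k-1}$ whenever
$k\ge1/\alpha$, and the first two assertions follow.

The series $T_k$ is divisible by $t^{km}$, so boundedly many $k$
contribute to $N_m(n)$. Coefficientwise, $T_k$ is at most
$\hat T_k=\hat\Pi_k^m/(1-\hy_{k+1})$. Evaluating at $\tau_k$ gives
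$[t^n]\,T_k\le a_{k+1}^{2n+1}q_k^m$. Hence the $k$ that do not maximize
$\gamma_k$ contribute exponentially less than the claimed main term.

Fix a maximizing $k$ and evaluate all series at $\tau=\tau_k$. For
$i\le k$, the series $y_i$ and $\hy_i$ agree up to degree $m$ and $\hy_i$
converges beyond $\tau$. So $\hy_i-y_i$ is exponentially small in $m$.
For $\delta=\hy_{k+1}-y_{k+1}\ge0$, subtracting the two defining
equations and using $1-\hy_{k+1}=\sqrt\tau$ gives
\[
\frac{\delta^2}{\sqrt\tau+\delta}=\hy_k-y_k+\frac{\tau y_{k+1}^m}{1-y_{k+1}} .
\]
Thus $\delta$ is exponentially small as well, and so is
$(\hat T_k(\tau)-T_k(\tau))/q_k^m$. Since $\hat T_k-T_k$ has nonnegative
coefficients, we may replace $T_k$ by $\hat T_k$.

Finally, $[t^n]\,\hat T_k=\tau^{-n}q_k^m\,\E\beta_k(n-X)$, where $X$ is a
sum of $m$ independent copies of the variable of $\hat\Pi_k$ at $\tau$.
That variable has an exponential moment. By Chernoff's bound, for each
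$\varepsilon>0$ we have $|X-\alpha\mu_kn|\le\varepsilon n$ except with
exponentially small probability. The function $\beta_k$ is bounded and
$\alpha\mu_k<1$, so \eqref{eq:beta} gives
$\E\beta_k(n-X)\sim b_k((1-\alpha\mu_k)n)^{-3/2}$.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $\alpha^*=\log_5(25/16)=0.277\ldots$. If $m/n\to\alpha^*$, then
\[
\frac{N_m(n)}{C_n}\sim1+c\cdot5^{\alpha^*n-m},\qquad
c=\frac{25}{4\sqrt{15}}\Bigl(1-\frac{4\alpha^*}3\Bigr)^{-3/2}.
\]
For an arbitrary sequence $m=m(n)$, almost all matchings with no
$m$-left-nestings have no nestings at all if and only if
$m-\alpha^*n\to+\infty$.
\end{corollary}

\begin{proof}
At $\alpha^*$ we have $\gamma_0=\gamma_1=4$. Since $\alpha^*>1/4$, a
maximizing $k$ is at most $3$. From $q_2<1/23$ and $q_3<1/100$ we get
$\gamma_2<3.9$ and $\gamma_3<3.4$. The first claim now follows from
Theorem~\ref{thm:linear} and $C_n\sim4^n/\sqrt{\pi n^3}$. The second
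follows from the first, because $C_n$ counts the matchings with no
nestings and $N_m(n)$ is weakly decreasing in $m$.
\end{proof}

\section{Left-nestings and right-nestings together}

Let $\rne(M)$ be the number of right-nestings of a matching $M$. For
$d\ge1$, let $\lne_d(M)$ be the number of pairs of successive openers at
distance $d$ whose arcs nest. By the proof of Lemma~\ref{lem:level}, $M$
has no $m$-left-nestings exactly when $\lne_1(M)=\dots=\lne_m(M)=0$.

We work with power series in $t$ and $s_1$ whose coefficients are
polynomials in $r,s_2,s_3,\dots$. Define series $w_1,w_2,\dots$,
divisible by $t$, recursively by
\[
B_k(u)=\frac{1-\prod_{i=1}^k\bigl(1-(1-r)w_iu\bigr)}{1-r},\qquad
w_k=t\sum_{d\ge1}(1-s_d)\,[u^{d-1}]\frac1{1-B_k(u)} .
\]
Note that $B_k$ is a polynomial in $r$, $u$ and the $w_i$.

\begin{theorem}\label{thm:joint}
Summing over all matchings $M$, with $|M|$ the number of arcs, we have
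\[
\sum_Mt^{|M|}r^{\rne(M)}\prod_{d\ge1}s_d^{\lne_d(M)}
=\sum_{k\ge0}\frac{w_{k+1}}t\prod_{i=1}^k
\Bigl(1-\frac{w_i}t\bigl(1-B_i(1)\bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
We sieve by marking nestings, as in the cluster method of Goulden and
Jackson~\cite{GJ}; a sieve on adjacent closers is also used in~\cite{ES}.
A \emph{tail} is a row of openers and closers in which each opener is
matched to its own later closer. The remaining closers are \emph{free}. A
tail may carry marks of two kinds.
\begin{itemize}
\item Two successive openers at distance $d$ may be marked, with weight
$s_d-1$, if their arcs nest.
\item Two adjacent closers may be marked, with weight $r-1$, if the right
one is free, or if both are matched and their arcs nest.
\end{itemize}
Marks of the second kind join the closers into \emph{clusters}, and the
free closers of a cluster form a final segment of it. Give each arc the
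weight $t$, and each cluster with $f$ free closers the weight $h_f$. Here
$h_0=1$ and $h_1,h_2,\dots$ are indeterminates. Let
$H(u)=\sum_fh_fu^f$, and let $F(H)$ be the total weight of all marked
tails. The series that we want is $F(1)$.

Runs of free closers, with $u$ recording the length, have the generating
function
\[
R(u)=\Bigl(1-\sum_{f\ge1}(r-1)^{f-1}h_fu^f\Bigr)^{-1}.
\]
A tail begins with such a run. If it does not end there, its first opener
starts a maximal chain of $j\ge1$ successive openers joined by marks. The
arcs of the chain are nested, so they all close after its last opener.
The closers in the $j-1$ gaps of the chain are therefore free, and each
gap contributes $-Q$, where $Q=\sum_d(1-s_d)[u^{d-1}]R(u)$.

Deleting everything up to and including the $j$th opener leaves a marked
tail. To reverse this we choose $j$ of its free closers and join them to
the chain in nested order. The marks stay legal exactly when, in each
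cluster, the chosen closers form an initial segment of the free ones. If
$z$ records the number of chosen closers, the choice replaces $h_f$ by
$\sum_{i\le f}z^ih_{f-i}$, that is, $H$ by $H/(1-zu)$. Hence
\[
F(H)=R(1)\Bigl(1+\sum_{j\ge1}t^j(-Q)^{j-1}\,[z^j]\,F\bigl(H/(1-zu)\bigr)\Bigr).
\]
Multiplying by $Q/R(1)$ and rearranging, we get
\[
F\bigl(H/(1+tQu)\bigr)=Q+\bigl(1-Q/R(1)\bigr)F(H).
\]
Now substitute $H=H_k=\prod_{i\le k}(1+w_iu)$. This is legitimate, since
$h_f$ becomes divisible by $t^f$ and there are finitely many tails with a
given number of closers. We find $R=1/(1-B_k)$ and $Q=w_k/t$, so
\[
F(H_{k-1})=\frac{w_k}t+\Bigl(1-\frac{w_k}t\bigl(1-B_k(1)\bigr)\Bigr)F(H_k).
\]
The factor in front of $F(H_k)$ is congruent to $s_1$ modulo $t$.
Iteration from $H_0=1$ therefore converges and gives the theorem.
\end{proof}

Let $s_1=\dots=s_m=0$ and $s_d=1$ for $d>m$. With $r=1$ we have
$w_k=y_k-y_{k-1}$, which gives a second proof of \eqref{eq:gf}. With
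$r=0$ we obtain the following.

\begin{corollary}\label{cor:both}
Matchings with no $m$-left-nestings and no right-nestings have the
generating function
\[
\sum_{k\ge0}\frac{w_{k+1}}t\prod_{i=1}^k
\Bigl(1-\frac{w_i}t\prod_{j=1}^i(1-w_j)\Bigr),\qquad
w_k=t\sum_{d=0}^{m-1}[u^d]\prod_{j=1}^k\frac1{1-w_ju}.
\]
\end{corollary}

For $m=1$ we have $w_k=t$, and this is Zagier's series. Keeping $r$ as a
variable instead gives the distribution of right-nestings studied
in~\cite{ES}. For $m=2$ we have $w_k=t/(1-t)^k$.

Lastly, setting $r=s_2=s_3=\dots=1$ in Theorem~\ref{thm:joint} shows that
left-nestings are distributed over all matchings according to
\[
(1-s_1)\sum_{k\ge0}\prod_{i=1}^k\bigl(s_1+i(1-s_1)^2t\bigr).
\]
The coefficient of $t^n$ is the expression of Gessel and
Stanley~\cite{GS} for the second-order Eulerian polynomial, with its
coefficients reversed. This distribution was conjectured in~\cite{CL} and
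first proved in~\cite{Lev}.

\section{Two problems}

When $m\to\infty$ and $m=o(n)$, Theorem~\ref{thm:small} determines
$N_m(n)$ only up to a factor $e^{o(m)}$.

\begin{problem}
Find an asymptotic equivalent of $N_m(n)$ in this range.
\end{problem}

Define $\ell$-right-nestings by reflecting the definition of
$\ell$-left-nestings. Corollary~\ref{cor:both} settles the case $\ell=1$
of the next problem. Its proof relies on the closers of a cluster being
adjacent, which fails for $\ell\ge2$.

\begin{problem}
Count the matchings with no $m$-left-nestings and no
$\ell$-right-nestings when $m,\ell\ge2$.
\end{problem}

\end{document}
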